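\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bt}{{\bf t}}
\newcommand{\bw}{{\bf w}}

\begin{document}

\title{A Short Proof of the $\frac{7}{3}$ Threshold for the Growth of
Repetition-Free Binary Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karhum\"aki and Shallit showed that the number of binary words of length $n$
avoiding $\frac73$-powers is bounded by a polynomial, whereas the number
avoiding $\frac73^+$-powers is exponential.  Their proof relies on a
$21$-uniform morphism on four letters and on several machine computations.
We give a short proof that needs no computer and assumes only that the
Thue-Morse word is overlap-free.  The exponentially many words are obtained
by writing some letters of the Thue-Morse word twice.  Both of the resulting
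bounds are a little better than the original ones.
\end{abstract}

\section{Introduction}

The subject of this paper is a counting problem in combinatorics on words;
for background, see \cite{Lothaire}.

All our words are over $\Sigma_2 = \{0,1\}$, apart from a few English
examples.  We write $\epsilon$ for the empty word and $|x|$ for the length of
$x$.  A block of consecutive letters of a word is called a {\sl factor}.
The {\sl Thue-Morse morphism} $\mu$ replaces each $0$ in a word by $01$ and
each $1$ by $10$.  Its infinite fixed point
$$ \bt = \mu(\bt) = 0110100110010110\cdots $$
is the {\sl Thue-Morse word}.

A word $x_1 \cdots x_n$ has {\sl period} $p$, where $1 \leq p \leq n$, if
$x_i = x_{i+p}$ for $1 \leq i \leq n-p$.  It is then called an
{\sl $\frac{n}{p}$-power}.  Thus {\tt couscous} is a $2$-power, or
{\sl square}, and {\tt entente} is a $\frac73$-power; a $3$-power is a
{\sl cube}.  A word {\sl avoids $\alpha$-powers}, or is
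{\sl $\alpha$-power-free}, if none of its factors is a $\beta$-power with
$\beta \geq \alpha$.  Replacing $\beta \geq \alpha$ by $\beta > \alpha$ gives
the definition of {\sl $\alpha^+$-power-free} words.  The $2^+$-power-free
words are also called {\sl overlap-free}: they are the words with no factor
$ayaya$, where $a$ is a letter.

Restivo and Salemi \cite{RS} bounded the number of overlap-free binary words
of length $n$ by a polynomial, while Brandenburg \cite{Brandenburg} found
exponentially many cubefree ones.  Kobayashi \cite{Kobayashi} asked where the
change takes place, and Karhum\"aki and Shallit \cite{KS} located it at
$\frac73$.  Let $B_n$ and $C_n$ count the binary words of length $n$ that
avoid $\frac73$-powers and $\frac73^+$-powers, respectively.  The result of
\cite{KS} is that $B_n = O(n^{\log_2 25})$ and $C_n = \Omega(2^{n/63})$.
Far sharper estimates have since been obtained by computer; see Blondel,
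Cassaigne and Jungers \cite{BCJ} for $B_n$, and Shur \cite{Shur} for $C_n$.

Here we prove by hand that, for all $n \geq 1$,
$$ B_n \leq 13\, n^{\log_2 13} \qquad \text{and} \qquad
   C_n \geq 2^{\lfloor n/33 \rfloor} .$$
Both bounds come from the word $00100$ and its complement.  In a
$\frac73$-power-free word they can occur only at the two ends, and this forces
a rigid structure.  Once the $\frac73$-power $1001001$ is allowed, they can be
created at will in $\bt$ by repeating letters.  They then show which letters
were added, so that a long repetition can be traced back to an overlap in
$\bt$.  No squarefree words, larger alphabets, or synchronization properties
of morphisms are needed.

The closest earlier work is that of Merca\c{s}, Ochem, Samsonov and Shur
\cite[Theorem 4.1]{MOSS}, on cubefree words avoiding the pattern
{\sf xyxyxx}.  They insert a letter into freely chosen blocks $\mu^5(0)$ and
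$\mu^5(1)$ of $\bt$, recognize the inserted letters from their context, and
erase them again.  That method is theirs, and we even insert at the same place
in the block.  However, their letter creates the $\frac52$-power $1001100110$.
We insert the opposite letter; the first $21$ letters of the resulting block
form the word $h(0)$ of \cite{KS}.  What we add is the fact that this
insertion never creates a $\frac73^+$-power, together with its short proof.
For the upper bound we follow the plan of \cite{RS,KS}, but replace the
inductive case analysis of \cite{KS} by a look at the parity of the positions
of $00$ and $11$.  This is a standard device for overlap-free words, and it
has also been applied to $\frac73$-power-free words, for instance by Currie
and Rampersad \cite{CR}.

\section{Preliminary lemmas}

Exchanging $0$ and $1$ in a word $x$ gives its complement $\overline{x}$.
Positions are numbered from $1$.  A {\sl double} is an occurrence of $00$ or
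$11$.  The following classical theorem is the only result we quote without
proof.

\begin{theorem}[Thue \cite{Thue}; see {\cite[Chapter 2]{Lothaire}}]
The word $\bt$ is overlap-free.
\label{thue}
\end{theorem}

\begin{lemma}
Neither $00100$ nor $11011$ is a factor of $\bt$.
\label{absent}
\end{lemma}

\begin{proof}
As $\bt$ is a concatenation of the words $01$ and $10$, all of its doubles
start at even positions.  Each of the two words has doubles starting $3$
positions apart.
\end{proof}

\section{The structure of $\alpha$-power-free words for
$2 < \alpha \leq \frac73$}

The next statement is the structure theorem of \cite{KS}, with a direct proof.

\begin{theorem}
Let $2 < \alpha \leq \frac73$.  Every $\alpha$-power-free binary word $x$ can
be written as $x = u \mu(y) v$, where $u, v \in \{\epsilon, 0, 1, 00, 11\}$
and $y$ is $\alpha$-power-free.
\label{structure}
\end{theorem}

\begin{proof}
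We may assume $|x| \geq 2$.  Let $x'$ be $x$ without its first and last
letters.  We claim that all doubles of $x'$ start at positions of the same
parity.  If not, two successive doubles of $x'$ start at positions $i$ and
$i+d$ with $d$ odd, and the $d$ letters in positions $i+1, \ldots, i+d$
alternate.  If $d = 1$, we have a cube.  If $d \geq 5$, we have one of the
$\frac52$-powers $01010$, $10101$.  If $d = 3$, then $x'$ contains
$aa\overline{a}aa$ for a letter $a$.  In $x$ this factor has a neighbor on
each side, and both neighbors are $\overline{a}$ because $x$ has no cube.
This gives the $\frac73$-power $\overline{a}aa\overline{a}aa\overline{a}$.
The claim follows.

Cut $x'$ after every position of this parity (of either parity, if there are
no doubles).  Every double is split, so each piece is $01$ or $10$, except
possibly for a single letter at either end.  Hence $x = u\mu(y)v$ with
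$|u|, |v| \leq 2$.  If $u$ or $v$ is $01$ or $10$, we absorb it into $\mu(y)$.
Finally, $\mu$ doubles both the length and the period of a $\beta$-power, so a
$\beta$-power in $y$ would give one in $x$.
\end{proof}

\section{A polynomial upper bound for $\frac73$-power-free words}

By Theorem~\ref{structure}, a $\frac73$-power-free word of length $n$ is
determined by a pair $(u,v)$ with $|u| + |v| \equiv n \pmod 2$, together with
a $\frac73$-power-free word $y$ of length $(n - |u| - |v|)/2 \leq n/2$.  Three
of the words $\epsilon, 0, 1, 00, 11$ have even length and two have odd
length, so there are $13$ such pairs when $n$ is even and $12$ when $n$ is
odd.  Starting from $B_0 = 1$, induction on $k$ gives $B_n \leq 13^k$ for all
$n < 2^k$.  Take $k = \lfloor \log_2 n \rfloor + 1$.  Since an
$\alpha$-power-free word with $\alpha \leq \frac73$ is $\frac73$-power-free,
we arrive at

\begin{theorem}
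For $2 < \alpha \leq \frac73$ and $n \geq 1$, at most
$13\, n^{\log_2 13} = O(n^{3.701})$ binary words of length $n$ avoid
$\alpha$-powers.
\label{upper}
\end{theorem}

\section{An exponential lower bound for $\frac73^+$-power-free words}

Since $\bt = \mu^5(\bt)$, the word $\bt$ is a concatenation of blocks $T$ and
$\overline{T}$, where $T = \mu^5(0)$.  Let $S = s_1 \cdots s_{33}$ be $T$ with
its $13$th letter written twice:
\begin{align*}
T &= 0110\;1001\;1001\;0110\;1001\;0110\;0110\;1001, \\
S &= 0110\;1001\;1001\;\underline{00}110\;1001\;0110\;0110\;1001.
\end{align*}
Choose any set of these blocks in $\bt$, replace each chosen $T$ by $S$ and
each chosen $\overline{T}$ by $\overline{S}$, and call the resulting infinite
word $\bw$.  In each replaced block, we call the double in positions $13$ and
$14$ a {\sl new double}, and its second letter an {\sl extra letter}.  Because
an extra letter merely repeats the letter before it, we have:
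\begin{itemize}
\item[(a)] A factor of $\bw$ that contains no new double is a factor of $\bt$.
\item[(b)] Erasing the extra letters from a nonempty prefix of $\bw$ leaves a
prefix of $\bt$ with the same last letter.
\end{itemize}

We begin by showing that an extra letter can be recognized from the four
letters before it.

\begin{lemma}
A letter of $\bw$ is extra if and only if it ends an occurrence of $00100$ or
$11011$.
\label{marker}
\end{lemma}

\begin{proof}
A new double $aa$ is preceded by $aa\overline{a}$, which proves one direction.
Conversely, an occurrence of $aa\overline{a}aa$ contains a new double, by (a)
and Lemma~\ref{absent}.  A new double $aa$ is followed by
$\overline{a}\,\overline{a}$, so it is not the first of the two doubles.
Hence it is the second.
\end{proof}

\begin{lemma}
A factor of $\bw$ with period $p$ has length at most $2p+3$.
\label{long}
\end{lemma}

\begin{proof}
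Otherwise $\bw$ has a prefix $rzxx$, where $|z| = 4$, $|x| = p$, and $zxx$ has
period $p$.  Corresponding letters in the two copies of $x$ are preceded by
the same four letters.  By Lemma~\ref{marker}, the two copies have their extra
letters in the same places.  So erasing the extra letters turns $rz$, $rzx$,
$rzxx$ into prefixes $q$, $qx'$, $qx'x'$ of $\bt$.  Here $x' \neq \epsilon$,
as two extra letters are never adjacent.

By periodicity, $z$ and $x$ end in the same letter $a$.  By (b), both $q$ and
$qx'$ end in $a$.  Thus $x' = ya$ for some word $y$, and $\bt$ contains
$ayaya$, contrary to Theorem~\ref{thue}.
\end{proof}

Only short periods remain, and they can be read off from $S$.

\begin{lemma}
The word $\bw$ avoids $\frac73^+$-powers.
\label{free}
\end{lemma}

\begin{proof}
Suppose that a factor $u$ of $\bw$ has period $p$ and length
$|u| > \frac73 p$.  Lemma~\ref{long} gives $\frac73 p < 2p+3$, so $p \leq 8$.
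By Theorem~\ref{thue} and (a), $u$ contains a new double.  We may suppose that
it is $s_{13}s_{14}$ in a block $S$; for a block $\overline{S}$, exchange $0$
and $1$ in what follows.

Since $|u| \geq 2p+1$, this double recurs inside $u$ at distance $p$: to the
right if it starts among the first $p$ letters of $u$, and to the left
otherwise.  The only other occurrences of $00$ within distance $8$ start at
positions $10$, $19$ and $6$ of $S$.  So $p$ is $3$, $6$ or $7$.  In each case
a mismatch at distance $p$ on either side of the two doubles confines $u$, as
follows.
\begin{center}
\begin{tabular}{|c|c|c|c|l|}
\hline
$p$ & doubles at & left mismatch & right mismatch & $u$ lies within \\
\hline
$3$ & $10$, $13$ & $s_{8} \neq s_{11}$ & $s_{13} \neq s_{16}$ &
  $s_{9} \cdots s_{15} = 1001001$ \\
$6$ & $13$, $19$ & $s_{10} \neq s_{16}$ & $s_{16} \neq s_{22}$ &
  $s_{11} \cdots s_{21} = 01001101001$ \\
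$7$ & $6$, $13$ & $s_{3} \neq s_{10}$ & $s_{11} \neq s_{18}$ &
  $s_{4} \cdots s_{17} = 01001100100110$ \\
\hline
\end{tabular}
\end{center}
Hence $|u|/p$ is at most $\frac73$, $\frac{11}{6}$ or $2$, respectively, a
contradiction.
\end{proof}

It remains to count.

\begin{theorem}
For every $n \geq 0$, at least $2^{\lfloor n/33 \rfloor}$ binary words of
length $n$ avoid $\frac73^+$-powers.  In particular $C_n = \Omega(\gamma^n)$,
where $\gamma = 2^{1/33} > 1.021$.
\label{lower}
\end{theorem}

\begin{proof}
Let $m = \lfloor n/33 \rfloor$, and replace any subset of the first $m$ blocks
of $\bt$.  The first $m$ blocks of $\bw$ then lie within its prefix of length
$n$, and this prefix avoids $\frac73^+$-powers by Lemma~\ref{free}.  Two
different subsets give different prefixes: the first block on which they
disagree starts at the same position in both words, and $S$ and $T$ differ in
their $14$th letter.
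\end{proof}

Theorems~\ref{upper} and~\ref{lower} together give the theorem of Karhum\"aki
and Shallit.

\end{document}
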